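\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\proof}{\par\medskip\noindent{\bf Proof\ }}
\newcommand{\eproof}{\quad$\square$\par\medskip}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fs}{f^{\rm s}}

\begin{document}
\title{\bf An elementary proof of the\\ Dullin--Montgomery conjecture\thanks{{\bf MSC numbers:}
34C25, 37J35, 70F05, 33E05. {\bf Keywords:} Euler problem, Jacobi periods, rotation number,
Chebyshev's integral inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
At fixed negative energy, the two periods of the planar Euler problem and their ratio are monotone
functions of the separation constant between its singular values. This statement, conjectured by
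H.~Dullin and R.~Montgomery, is the main result of a paper by G.~Pinzari. There it is derived from
new formulae for the periods, which are obtained through the Keplerian limit and contour
integration. We prove both the formulae and the conjecture by real calculus. The new formula comes
from a single rational substitution. The monotonicity follows, on both sides of the singularity at
once, from Chebyshev's inequality applied to Gauss's form of the elliptic integral.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{1.1 The Euler problem}
A particle in the plane, attracted by masses $m_1\ge m_2\ge0$, $m_1>0$, held at the points
$-{\bf v}_0$ and ${\bf v}_0$, has the Hamiltonian
\[
J=\frac{\|{\bf y}\|^2}{2}-\frac{m_1}{\|{\bf x}+{\bf v}_0\|}-\frac{m_2}{\|{\bf x}-{\bf v}_0\|}\,.
\]
Put $v_0:=\|{\bf v}_0\|>0$ and $M_\pm:=m_1\pm m_2$, so that $0\le M_-\le M_+$. Since Euler and
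Jacobi it has been known that the motion separates in the coordinates
\[
\alpha:=\frac{\|{\bf x}+{\bf v}_0\|+\|{\bf x}-{\bf v}_0\|}{2v_0}\ge1\,,\qquad
\beta:=\frac{\|{\bf x}+{\bf v}_0\|-\|{\bf x}-{\bf v}_0\|}{2v_0}\in[-1,1]
\]
(see \cite{WDR,DM}). In the time $\tau$ given by $\dd t=v_0^2(\alpha^2-\beta^2)\dd\tau$, one has
\begin{align*}
\dot\alpha^2&=(\alpha^2-1)\big(2J_0v_0^2(\alpha^2-1)+2M_+v_0\alpha-F_0\big)\,,\\
\dot\beta^2&=(1-\beta^2)\big(2J_0v_0^2(1-\beta^2)-2M_-v_0\beta+F_0\big)\,,
\end{align*}
where $J_0$ is the energy and $F_0$ the separation constant. We take $J_0<0$ and use the parameters
of \cite{P}, namely $\delta:=-4v_0J_0>0$ (called ${\rm d}$ there) and $f:=-2J_0F_0$. With
\[
R_M(x):=\delta^2x^2-4M\delta x+4f-\delta^2\,,\qquad \kappa:=\sqrt{2\delta/v_0}\,,
\]
the two equations become
$\kappa^2\dot\alpha^2=(1-\alpha^2)R_{M_+}(\alpha)$ and
$\kappa^2\dot\beta^2=(1-\beta^2)R_{M_-}(\beta)$.

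\paragraph{1.2 The periods and their formulae}
For $M\ge0$, let
\[
(\fs_M,f^+_M):=\begin{cases}
(M\delta,\ M^2+\delta^2/4)&\text{if }\delta\le2M\,,\\
(M^2+\delta^2/4,\ M\delta)&\text{if }\delta>2M\,.
\end{cases}
\]
The singular value $\fs_M$ is positive and strictly increasing in $M$. The quasi--periodic regime
is the set
\[
\mathbb P:=\big\{(\delta,f):\ \delta>0\,,\ -M_-\delta<f<f^+_{M_+}\,,\
f\ne\fs_{M_-}\,,\ f\ne\fs_{M_+}\big\}\,.
\]
For such parameters, $\alpha$ oscillates in the closure $I_+$ of $\{x>1:R_{M_+}(x)<0\}$, and
$\beta$ in the closure $I_-$ of a component of $\{|x|<1:R_{M_-}(x)>0\}$. The {\it Jacobi periods}
and the {\it rotation number} are
\begin{equation}\label{periods}
\tau_\pm:=2\kappa\int_{I_\pm}\frac{\dd x}{\sqrt{(1-x^2)R_{M_\pm}(x)}}\,,\qquad
\omega:=\frac{\tau_-}{\tau_+}\,.
\end{equation}
The end points of $I_\pm$ may move with $f$. To describe Pinzari's formulae, in which they do not,
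let $\mathbb Q_M:=\mathbb Q_M^\uparrow\cup\mathbb Q_M^\downarrow$, where
\[
\mathbb Q_M^\uparrow:=\{\delta>0\,,\ f>\fs_M\}\,,\qquad
\mathbb Q_M^\downarrow:=\{\delta>0\,,\ -M\delta<f<\fs_M\}\,.
\]
Both $\mathbb Q_{M_-}$ and $\mathbb Q_{M_+}$ contain $\mathbb P$. Put
$P_M(z):=M^2z^2-2fz+\delta^2$ and
\[
\theta_M:=\begin{cases}
\displaystyle\theta_M^\uparrow:=2\kappa\int_{-1}^1\frac{\dd x}{\sqrt{(1-x^2)R_M(x)}}
&\text{on }\mathbb Q_M^\uparrow\,,\\[3ex]
\displaystyle\theta_M^\downarrow:=\kappa\int_0^2\frac{\dd z}{\sqrt{z(2-z)P_M(z)}}
&\text{on }\mathbb Q_M^\downarrow\,.
\end{cases}
\]
The first of the two results we reprove is \cite[Theorem 1.1]{P}.

\begin{theorem}\label{formulae}
For every $M\ge0$, $\theta_M$ is finite and positive on $\mathbb Q_M$. On $\mathbb P$ one has
$\tau_\pm=\theta_{M_\pm}$, whichever component is chosen as $I_-$.
\end{theorem}

\paragraph{1.3 The conjecture}
The second result is the conjecture of Dullin and Montgomery \cite{DM}, in the form of
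\cite[Theorem 1.2]{P} and with strict inequalities. Let
$\mathbb P_\delta:=\{f:(\delta,f)\in\mathbb P\}$.

\begin{theorem}\label{conjecture}
For each $\delta>0$, the periods $\tau_\pm$ and the rotation number $\omega$ are differentiable and
monotone in $f$ on every component of $\mathbb P_\delta$. The derivative $\partial_f\tau_\pm$ is
positive below $\fs_{M_\pm}$ and negative above it. If $M_-=M_+$, then $\omega\equiv1$. If
$M_-<M_+$, and $\omega$ is extended beyond $\mathbb P$ as $\theta_{M_-}/\theta_{M_+}$, then:
\begin{itemize}
\item[\rm(S)] on $(-M_-\delta,\fs_{M_-})$, $\partial_f\omega>0$ and $\omega$ goes from a finite
positive value to $+\infty$;
\item[\rm(L)] on $(\fs_{M_-},\fs_{M_+})$, $\partial_f\omega<0$ and $\omega$ goes from $+\infty$
to $0$;
\item[\rm(P)] on $(\fs_{M_+},+\infty)$, $\partial_f\omega>0$ and $\omega$ goes from $0$ to $1$.
\end{itemize}
\end{theorem}

We deduce it from Theorem~\ref{formulae} and the following comparison, which is proved in
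Section~\ref{analytic}.

\begin{proposition}\label{comparison}
The function $\theta_M$ is differentiable in $f$, and $L_M:=\partial_f\log\theta_M$ is positive on
$\mathbb Q_M^\downarrow$ and negative on $\mathbb Q_M^\uparrow$. If $0\le M<M'$, then $L_M>L_{M'}$
both on $\mathbb Q_M^\downarrow\cap\mathbb Q_{M'}^\downarrow$ and on
$\mathbb Q_M^\uparrow\cap\mathbb Q_{M'}^\uparrow$.
\end{proposition}

\proof{\bf of Theorem~\ref{conjecture}}
Theorem~\ref{formulae} and Proposition~\ref{comparison} give the differentiability, the assertions
on $\tau_\pm$, and the case $M_-=M_+$. Let $M_-<M_+$. Each component of $\mathbb P_\delta$ lies in
one of the three intervals listed, and $\partial_f\log\omega=L_{M_-}-L_{M_+}$. In (S) and (P), $f$
is on the same side of both singular values, so this difference is positive. In (L) we have
$L_{M_-}<0<L_{M_+}$. The limits at the finite end points follow from Lemma~\ref{positivity} below.
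Finally, $\sqrt f\,\theta_M^\uparrow\to\pi\kappa$ as $f\to+\infty$ for every $M$, so
$\omega\to1$.\eproof

\paragraph{1.4 On the proofs and on earlier work}
The two theorems, and in particular the formula $\theta_M^\downarrow$, are due to Pinzari; some
cases of Theorem~\ref{conjecture} were already settled in \cite{DM}. In \cite{P} the region
$\mathbb Q_M^\downarrow$ is cut in two. One part is treated by computing the period along Kepler
ellipses, the other by M\"obius transformations of complex elliptic integrals and Cauchy's theorem.
Here both arguments are replaced by the substitution
\begin{equation}\label{substitution}
z=\frac{\delta^2(1-x^2)}{2(f-M\delta x)}\,,
\end{equation}
which applies to $\alpha$ and $\beta$ alike. For the monotonicity, we put $\theta_M^\uparrow$ and
$\theta_M^\downarrow$ in one normal form, where the mass enters through a single parameter and a
single inequality covers both (S) and (P). No result of \cite{P} or \cite{DM} is used.

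The tools are classical. The map \eqref{substitution} is a quadratic transformation in the
tradition of Landen and Gauss. The normal form (Lemma~\ref{gauss}) is a standard reduction to
Gauss's integral for the arithmetic--geometric mean; see \cite{C} and \cite[Chapter 19]{DLMF}.
Chebyshev's inequality can be found in \cite{HLP}. Comparing the logarithmic derivatives for two
masses is also the starting point in \cite{P}, whose method Tang \cite{T} adapted to a negative
mass. We claim no novelty for this idea, nor for the use of Chebyshev's inequality in such
comparisons. In a similar spirit, Frauenfelder \cite{F} treated the Stark problem through the
logarithmic convexity of the complete elliptic integral. Our contribution is the choice of
variables that makes each step a short computation.

\section{The intervals of motion}\label{intervals}

From now on $\delta>0$ is fixed, and we drop the index $M$ from $R_M$ and $P_M$. Write
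\[
R(x)=4\big(f-V(x)\big)\,,\quad V(x):=M\delta x+\frac{\delta^2}{4}(1-x^2)\,,
\]
\[
P(z)=2z\big(W(z)-f\big)\,,\quad W(z):=\frac{M^2z}{2}+\frac{\delta^2}{2z}\,.
\]
The function $V$ increases up to $x=2M/\delta$ and then decreases. On $z>0$, the function $W$
decreases up to $z=\delta/M$ (everywhere, if $M=0$) and then increases. Hence
\begin{equation}\label{extrema}
\fs_M=\max_{[-1,1]}V=\min_{(0,2]}W\,,\qquad f_M^+=\max_{[1,+\infty)}V\,,\qquad -M\delta=V(-1)\,.
\end{equation}

\begin{lemma}\label{positivity}
If $f>\fs_M$, then $R>0$ on $[-1,1]$. If $f<\fs_M$, then $P>0$ on $[0,2]$. On these two half--lines
the integrals $\theta_M^\uparrow$ and $\theta_M^\downarrow$, respectively, are finite, positive and
continuous in $f$. Both tend to $+\infty$ as $f\to\fs_M$.
\end{lemma}

\proof
All but the last assertion follow from \eqref{extrema} and $P(0)=\delta^2$. At $f=\fs_M$, the
polynomial $R$ is non--negative on $[-1,1]$ and has a zero there, which is an end point or a double
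zero. So $(1-x^2)R$ has a multiple zero in $[-1,1]$, the integral diverges, and Fatou's lemma gives
the limit. The same argument applies to $z(2-z)P$ on $[0,2]$.\eproof

\begin{lemma}\label{ends}
Let $(\delta,f)\in\mathbb P$, and let $(I,M)$ be $(I_-,M_-)$ or $(I_+,M_+)$.
\begin{itemize}
\item[\rm(i)] If $f<\fs_M$, then only $1-x^2$ vanishes at one end point of $I$, and only $R$
vanishes at the other.
\item[\rm(ii)] If $f>\fs_M$, then $I=[-1,1]$ in the case of $I_-$. In the case of $I_+$, the end
points of $I$ are the two roots of $R$, and both exceed $1$.
\end{itemize}
\end{lemma}

\proof
We use \eqref{extrema} throughout. (i) Since $R$ is negative somewhere in $[-1,1]$, it has roots
$x_1<x_2$ with $x_1<1$ and $x_2>-1$. For $I_-$, the condition $f>-M\delta$ means $R(-1)>0$, so
$x_1>-1$. Thus $I_-$ is $[-1,x_1]$ or, provided $x_2<1$, $[x_2,1]$. For $I_+$, the condition
$f<f_M^+$ gives $x_2>1$, so $I_+=[1,x_2]$.

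(ii) Here $R>0$ on $[-1,1]$. In the case of $I_+$, $R$ is also negative somewhere in
$(1,+\infty)$.\eproof

\section{Algebraic part}\label{algebraic}

In this section we prove Theorem~\ref{formulae}. Its first assertion is contained in
Lemma~\ref{positivity}. For the second, let $(I,M)$ be as in Lemma~\ref{ends}.

\subsection{Below the singular value}

Assume $f<\fs_M$ and put $N(x):=f-M\delta x$, so that
\[
4N=\delta^2(1-x^2)+R\,.
\]
The two summands have the same sign inside $I$, and exactly one of them vanishes at each end point.
So $N$ has no zero on $I$. The function \eqref{substitution} satisfies
\begin{equation}\label{two}
z=\frac{\delta^2(1-x^2)}{2N}\,,\qquad 2-z=\frac{R}{2N}\,.
\end{equation}
It therefore maps the interior of $I$ into $(0,2)$, one end point to $0$ and the other to $2$.
Differentiating $2Nz=\delta^2(1-x^2)$ gives $Nz'=\delta(Mz-\delta x)$. Since
$\delta^2x^2=\delta^2-2Nz$, we obtain
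\begin{equation}\label{key}
N^2z'^2=\delta^2\big(M^2z^2-2M\delta xz+\delta^2-2Nz\big)=\delta^2P(z)\,.
\end{equation}
As $P>0$ on $[0,2]$, the derivative $z'$ never vanishes, and $z$ is a diffeomorphism of $I$ onto
$[0,2]$. By \eqref{two} and \eqref{key},
\[
\frac{|z'|}{\sqrt{z(2-z)P(z)}}=\frac{\delta}{|N|}\cdot\frac{2|N|}{\delta\sqrt{(1-x^2)R}}
=\frac{2}{\sqrt{(1-x^2)R}}\,.
\]
Integrating over $I$, we find that the period \eqref{periods} equals $\theta_M^\downarrow$.

\subsection{Gauss's normal form}

For $r>\max\{0,-b\}$, define
\[
k_{r,b}(s):=\frac1{\sqrt{(s^2+2r)(s^2+r+b)}}\,,\qquad
G(r,b):=2\sqrt2\int_0^\infty k_{r,b}(s)\dd s\,.
\]

\begin{lemma}\label{gauss}
Let $Q(x)=q_2x^2+2q_1x+q_0$ be positive on $[x_1,x_2]$, where $x_1<x_2$, and put
\[
r:=\sqrt{Q(x_1)Q(x_2)}\,,\qquad b:=q_2x_1x_2+q_1(x_1+x_2)+q_0\,.
\]
Then $r+b>0$ and
\[
\int_{x_1}^{x_2}\frac{\dd x}{\sqrt{(x-x_1)(x_2-x)Q(x)}}=G(r,b)\,.
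\]
\end{lemma}

\proof
Let $x=(x_1+x_2u)/(1+u)$, with $u=e^t\sqrt{Q(x_1)/Q(x_2)}$ and $t\in\mathbb R$. Then
\[
\frac{\dd x}{\sqrt{(x-x_1)(x_2-x)}}=\frac{\sqrt u\dd t}{1+u}\,,
\]
\[
(1+u)^2Q(x)=Q(x_1)+2bu+Q(x_2)u^2=2u\,(r\cosh t+b)\,.
\]
Taking $t=0$ shows that $r+b>0$. The integral becomes
$\sqrt2\int_0^\infty(r\cosh t+b)^{-1/2}\dd t$. Now put $s=\sqrt{2r}\,\sinh(t/2)$, for which
$r\cosh t=s^2+r$ and $\dd t=2\dd s/\sqrt{s^2+2r}$.\eproof

Applying the lemma to $R$ on $[-1,1]$ and to $P$ on $[0,2]$, we get
\begin{align}
\theta_M^\uparrow&=2\kappa\,G(r,b)\,,& r&=4\sqrt{f^2-M^2\delta^2}\,,&
b&=4f-2\delta^2\,,\label{up}\\
\theta_M^\downarrow&=\kappa\,G(r,b)\,,& r&=\delta\sqrt{\delta^2+4M^2-4f}\,,&
b&=\delta^2-2f\,.\label{down}
\end{align}

\subsection{Above the singular value}

Assume $f>\fs_M$. For $I_-=[-1,1]$, the period is $\theta_M^\uparrow$ by definition. For
$I_+=[x_1,x_2]$, with $1<x_1<x_2$ the roots of $R$, we have
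\[
(1-x^2)R=(x-x_1)(x_2-x)Q\,,\qquad Q(x):=\delta^2(x^2-1)\,.
\]
Lemma~\ref{gauss} gives $\tau_+=2\kappa\,G(r,b)$, with
\[
r^2=\delta^4(x_1^2-1)(x_2^2-1)=R(1)R(-1)=16(f^2-M^2\delta^2)\,,
\]
\[
b=\delta^2(x_1x_2-1)=4f-2\delta^2\,.
\]
These are the values in \eqref{up}, so $\tau_+=\theta_M^\uparrow$. This completes the proof of
Theorem~\ref{formulae}.\eproof

\section{Analytic part}\label{analytic}

\proof{\bf of Proposition~\ref{comparison}}
In both \eqref{up} and \eqref{down} we have $\partial_fr=\sigma\lambda/r$ and
$\partial_fb=\sigma\mu$, where
\[
(\sigma,\lambda,\mu):=(1,\,16f,\,4)\ \text{ on }\mathbb Q_M^\uparrow\,,\qquad
(\sigma,\lambda,\mu):=(-1,\,2\delta^2,\,2)\ \text{ on }\mathbb Q_M^\downarrow\,.
\]
In either case $\lambda,\mu>0$, and $b,\lambda,\mu$ do not depend on $M$. Write $k_r$ for
$k_{r,b}$. Then $\partial_fk_r=-\sigma h_rk_r$, with
\[
h_r(s):=\frac{\lambda/r}{s^2+2r}+\frac{\lambda/r+\mu}{2(s^2+r+b)}\,.
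\]
Locally uniformly in $f$, the function $h_r$ is bounded and $k_r=O\big((1+s^2)^{-1}\big)$. We may
thus differentiate under the integral sign. With all integrals taken over $(0,+\infty)$, this gives
\[
L_M=-\sigma H(r)\,,\qquad H(r):=\frac{\int h_rk_r}{\int k_r}>0\,,
\]
which proves the assertion on the sign of $L_M$.

We claim that, for fixed $b,\lambda,\mu$, the function $H$ is strictly decreasing. Let
$\max\{0,-b\}<r<r'$. On $(0,+\infty)$ the function $h_r$ decreases, while
\[
w(s):=\frac{k_{r'}(s)}{k_r(s)}=\sqrt{\frac{s^2+2r}{s^2+2r'}\cdot\frac{s^2+r+b}{s^2+r'+b}}
\]
increases. This yields Chebyshev's inequality:
\begin{align*}
0&\ge\frac12\iint\big(h_r(s)-h_r(t)\big)\big(w(s)-w(t)\big)k_r(s)k_r(t)\dd s\dd t\\
&=\int h_rk_{r'}\int k_r-\int h_rk_r\int k_{r'}\,.
\end{align*}
Since also $h_{r'}<h_r$ pointwise, the claim follows:
\[
H(r')<\frac{\int h_rk_{r'}}{\int k_{r'}}\le H(r)\,.
\]

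Now fix $f$ and pass from $M$ to $M'>M$. Below the singular values, $r$ increases strictly by
\eqref{down}, and $L_M=H(r)$. Above them, $r$ decreases strictly by \eqref{up}, and $L_M=-H(r)$.
In both cases $L_M>L_{M'}$.\eproof

\begin{remark}\rm
The comparison is not a pointwise consequence of the formula for $\theta_M^\downarrow$. That
formula expresses $\partial_f\omega$, in case (S), as the integral over $[0,2]^2$ of a positive
weight times
\[
\frac{x}{P_{M_-}(x)}-\frac{y}{P_{M_+}(y)}\,,
\]
and this factor takes both signs. In the arXiv text of \cite{P} the second fraction is evaluated at
$x$ instead of $y$, and case (P) is described as analogous. The argument above supplies this step
in both cases.
\end{remark}

\end{document}
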